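\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Sm}{\mathbb S}
\newcommand{\Prob}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conv}{Conv}

\title{A smooth almost transitive hull of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every separable smooth Banach space is $1$-complemented in a separable smooth almost transitive space, and strict convexity can be preserved as well. Thus smoothness and strict convexity, both necessary for a solution of Mazur's rotation problem, are compatible with almost transitivity in spaces as large as the Gurari\u\i\ space. The proof replaces pushouts by a convolution of norms along a line.

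\noindent{\bf MSC (2020):} 46B04, 46B20, 46B03.

\noindent{\bf Keywords:} Mazur's rotation problem, almost transitive norm, smoothness, Gurari\u\i\ space, amalgamation.
\end{abstract}

\tableofcontents

\section{Introduction}

There are two standard ways of saying that a Banach space looks the same in all directions. The space is \emph{transitive} if its surjective linear isometries act transitively on the unit sphere, and \emph{almost transitive} if the orbits are dense in the sphere. Mazur's rotation problem of 1932 asks whether every separable transitive space is a Hilbert space. It is still open; see the surveys \cite{BRsurvey,CFR}, and \cite{Wu} for recent reformulations.

The gap between the two notions is visible in the Gurari\u\i\ space $\G$. Its isometries act transitively on the smooth points of the sphere \cite{Lusky76}, but the sphere has other points as well. The same gap appears in the work of Garbuli\'nska-W\c egrzyn and Kubi\'s \cite{GK}: their universal operator on $\G$ is almost homogeneous, and the failure of homogeneity in $\G$ prevents it from being homogeneous.

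Very few general obstructions to transitivity are known besides such singular points \cite{CFR}. A separable transitive space is smooth, by Mazur's theorem on the density of smooth points, and it is strictly convex, by a theorem of Ferenczi and Rosendal \cite{FR}. On the other side, Lusky \cite{Lusky79} proved that every separable Banach space is $1$-complemented in a separable almost transitive space; see \cite[Theorem 2.14]{BRsurvey} for arbitrary density. The familiar non-reflexive almost transitive spaces, such as $L_1$ and $\G$, have non-smooth points. One might hope that this is forced, which would show that separable transitive spaces are reflexive. The hope has some support: an almost transitive space is either superreflexive or extremely rough \cite{BR01}, so a single point of Fr\'echet differentiability makes it superreflexive.

Our main result shows that nothing of this kind is true for G\^ateaux differentiability.

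\begin{theorem}\label{main}
Every smooth real Banach space $X$ is isometric to a $1$-complemented subspace of
\begin{enumerate}
\item[(a)] a smooth almost transitive Banach space of the same density character, which is thus separable if $X$ is;
\item[(b)] a smooth transitive Banach space.
\end{enumerate}
If $X$ is also strictly convex, then both spaces can be taken strictly convex.
\end{theorem}

Smoothness and strict convexity pass to subspaces, so the hypotheses are also necessary. We know of no earlier example of a smooth almost transitive space that is not reflexive. Theorem~\ref{main} gives examples that are as large as possible, including the following counterpart of the Gurari\u\i\ space and its universal operator.

\begin{theorem}\label{universal}
There are a separable, smooth, strictly convex, almost transitive Banach space $\Sm$ and an operator $\Omega_\Sm\colon\Sm\to\Sm$ of norm $\le1$ with the following property. For every operator $T\colon X\to Y$ of norm $\le1$ between separable Banach spaces and every $\eps>0$, there are $\eps$-embeddings $i\colon X\to\Sm$ and $j\colon Y\to\Sm$ such that $\Omega_\Sm\circ i=j\circ T$.
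\end{theorem}

Two difficulties have to be overcome. First, isometries are usually added to a space by means of pushouts, and pushouts create corners. The corners cannot be removed afterwards, since an almost transitive space has only one invariant equivalent norm up to a scalar. Second, the completion of an increasing union of smooth spaces need not be smooth: $\G$ is such a completion. One construction deals with both problems. We glue two spaces along a line so that the new norm is an \emph{average} of translates of either of the old norms. Averages create no corners, and they retain enough compactness to control every point of the completion.

The construction uses two classical facts: planar norms are averages of absolute values of functionals \cite{Lin}, as in the theory of lift zonoids \cite{KM}, and comonotone sums are maximal in the convex order \cite{MN}. For subspaces of $L_1$ our amalgam is the span of independent copies. The new point is that the same formula defines a norm for arbitrary smooth spaces. Adding isometries along a Bass--Serre tree is a standard device.

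We do not solve Mazur's problem. The space in part (a) is not claimed to be transitive, and the space in part (b) is not claimed to be separable.

\section{Preliminaries}

All spaces are real, and $S_X$ is the unit sphere of $X$. A linear map $i$ is an \emph{$\eps$-embedding} if $(1+\eps)^{-1}\norm x\le\norm{ix}\le\norm x$ for all $x$. Put
$$\rho(x;h)=\lim_{t\downarrow0}\frac{\norm{x+th}+\norm{x-th}-2\norm x}{t}.$$
The quotients lie in $[0,2\norm h]$, the function $\rho(x;\cdot)$ is a continuous seminorm, and $\rho(0;h)=2\norm h$. The space is \emph{smooth} if $\rho(x;\cdot)=0$ for every $x\ne0$. In that case $e^*$ denotes the unique norming functional of a unit vector $e$.

For a Banach space $W$, let $\Conv(W)$ be the set of Lipschitz convex functions on $W$. Let $\Prob(W)$ be the set of laws of Bochner integrable $W$-valued random variables, with the Kantorovich metric $d(\mu,\nu)=\inf\mathbb E\norm{U-V}$, where $U$ has law $\mu$ and $V$ has law $\nu$. We use the following standard facts. The space $\Prob(W)$ is complete, and the finitely supported measures are dense in it. Integration of a Lipschitz function is continuous on $\Prob(W)$. Each $\mu\in\Prob(W)$ is inner regular on compact sets, and it is determined by the distributions of the functionals $\ell\in W^*$. Hence $\mu$ is determined by the integrals of the functions $(\ell-s)_+\in\Conv(W)$.

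\subsection{Averaging subspaces}

Let $W$ be a complete subspace of a normed space $X$. We say that $X$ \emph{averages over} $W$ if there is a family $(m_x)_{x\in X}$ in $\Prob(W)$, called a \emph{kernel}, such that:
\begin{enumerate}
\item[(A1)] $m_0=\delta_0$, and $m_{x+w}$ is the translate of $m_x$ by $w$ whenever $w\in W$;
\item[(A2)] $\int\norm u\,dm_x(u)=\norm x$;
\item[(A3)] for every $\varphi\in\Conv(W)$, the function $\widetilde\varphi(x)=\int\varphi\,dm_x$ is convex on $X$.
\end{enumerate}
From (A1) and (A2) we get
\begin{equation}\label{type}
\norm{x+w}=\int\norm{u+w}\,dm_x(u)\qquad(x\in X,\ w\in W).
\end{equation}
If $W$ is smooth, then \eqref{type} and dominated convergence give
\begin{equation}\label{rough}
\rho(x;h)=2\norm h\,m_x(\{0\})\qquad(x\in X,\ h\in W).
\end{equation}

\begin{lemma}\label{basic}
Let $(m_x)$ be a kernel of $X$ over $W$.
\begin{enumerate}
\item[(i)] The formula $Px=\int u\,dm_x(u)$ defines a linear projection onto $W$ of norm $\le1$.
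\item[(ii)] The kernel is continuous, and it extends to a kernel of the completion of $X$ over $W$.
\item[(iii)] If $X$ is complete and $Y$ averages over $X$, then $(m_x)$ extends to a kernel of $Y$ over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply (A3) to $\ell$ and $-\ell$, where $\ell\in W^*$. It follows that $P$ is affine. By (A1) it is the identity on $W$, so it is linear, and $\norm{Px}\le\norm x$ by (A2).

(ii) If $\varphi\in\Conv(W)$ is $L$-Lipschitz, then $\widetilde\varphi$ is convex and $\widetilde\varphi(x)\le\varphi(0)+L\norm x$. A convex function with this growth is $L$-Lipschitz.

Let $(x_n)$ be a Cauchy sequence in $X$. We show that $(m_{x_n})$ converges. Fix $\eps>0$, and choose $k$ with $\norm{x_n-x_k}<\eps$ for $n\ge k$. There is a set $K\subseteq W$, the convex hull of finitely many points, such that $\int\dist(u,K)\,dm_{x_n}<\eps$ for $n\le k$. Since $\dist(\cdot,K)$ is convex and $1$-Lipschitz, the previous paragraph gives
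$$\int\dist(u,K)\,dm_{x_n}(u)<2\eps\qquad\text{for all }n.$$
Thus every $m_{x_n}$ is within $3\eps$ of a measure carried by a fixed finite $\eps$-net of $K$. Such measures form a compact set, so $(m_{x_n})$ is totally bounded. For each $\varphi\in\Conv(W)$ the sequence $\widetilde\varphi(x_n)$ converges. Hence $(m_{x_n})$ has exactly one cluster point, and it converges.

By interlacing sequences we see that $x\mapsto m_x$ is continuous and has a continuous extension to the completion. Conditions (A1)--(A3) pass to the limit.

(iii) Let $(n_y)$ be a kernel of $Y$ over $X$, and put $k_y=\int m_x\,dn_y(x)$. The measure $n_y$ has separable support and $x\mapsto m_x$ is continuous, so $k_y$ is a well defined probability measure on a separable closed subspace of $W$. Its first moment is $\int\norm x\,dn_y=\norm y$. Condition (A1) is clear. If $\varphi\in\Conv(W)$, then $\widetilde\varphi\in\Conv(X)$, so $\int\varphi\,dk_y=\int\widetilde\varphi\,dn_y$ is convex in $y$. Finally, $k_x=m_x$ for $x\in X$, because $n_x=\delta_x$.
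\end{proof}

\subsection{Passing to the limit}

The next lemma is the reason for introducing kernels. No uniformity is required of the subspaces in it.

\begin{lemma}\label{limit}
Let $\mathcal W$ be a family of closed subspaces of a Banach space $X$, directed by inclusion and with dense union. Assume that $X$ averages over each $W\in\mathcal W$. If all members of $\mathcal W$ are smooth, then $X$ is smooth. If all are strictly convex, then $X$ is strictly convex.
\end{lemma}

\begin{proof}
(1) \emph{Smoothness.} Fix $x\ne0$, and let $h,z\in\bigcup\mathcal W$ with $z\ne0$. Choose $W\in\mathcal W$ containing both. By \eqref{type},
$$m_x(\{0\})\,\norm z\le\int\norm{u-z}\,dm_x(u)=\norm{x-z}.$$
So \eqref{rough} gives $\rho(x;h)\le2\norm h\,\norm{x-z}/\norm z$. Letting $z\to x$ we get $\rho(x;h)=0$. This holds for a dense set of $h$, hence for all $h$.

(2) \emph{Strict convexity.} Suppose that $v_1$, $v_2$ and $v_0=(v_1+v_2)/2$ are unit vectors. Fix $\delta>0$, and choose $W\in\mathcal W$ with $\dist(v_j,W)\le\delta$ for $j=0,1,2$. Define probability measures on $S_W$ by
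$$\sigma_j(A)=\int_{\{u\ne0\,:\ u/\norm u\in A\}}\norm u\,dm_{v_j}(u).$$
We claim that $2\sigma_0=\sigma_1+\sigma_2$.

Let $K\subseteq S_W$ be compact and nonempty. The set $L$ of all $\ell\in W^*$ with $\norm\ell\le1$ and $\max_K\ell=1$ is weak$^*$ compact. Put $p(u)=\max_{\ell\in L}\ell(u)$. Then $p\in\Conv(W)$ and $p\le\norm\cdot$. Since $W$ is strictly convex, a nonzero $u$ satisfies $p(u)=\norm u$ exactly when $u/\norm u\in K$. For $\eta>0$ put
$$\psi_\eta(u)=\frac{\max\{\norm u,(1+\eta)p(u)\}-\norm u}{\eta}.$$
Apply (A3) to the maximum and (A2) to the norm. As $\norm{v_j}=1$ for each $j$, we obtain
$$2\int\psi_\eta\,dm_{v_0}\le\int\psi_\eta\,dm_{v_1}+\int\psi_\eta\,dm_{v_2}.$$
We have $0\le\psi_\eta\le\norm\cdot$. As $\eta\downarrow0$, the function $\psi_\eta$ tends to $\norm\cdot$ on the cone generated by $K$ and to $0$ elsewhere. Thus $2\sigma_0(K)\le\sigma_1(K)+\sigma_2(K)$. Inner regularity extends this to all Borel sets. The total masses agree, and the claim follows.

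For $z\in W$, formula \eqref{type} gives $\int\norm{u-v_j}\,dm_{v_j}\le2\norm{v_j-z}$. So this integral is at most $2\delta$. Since $\bigl\|u-\norm u v_j\bigr\|\le2\norm{u-v_j}$, we get
$$\int\norm{k-v_j}\,d\sigma_j(k)\le4\delta.$$
The claim implies $\sigma_1\le2\sigma_0$, and therefore
$$\norm{v_1-v_0}\le\int\bigl(\norm{k-v_1}+\norm{k-v_0}\bigr)\,d\sigma_1(k)\le12\delta.$$
As $\delta$ is arbitrary, $v_1=v_0=v_2$.
\end{proof}

A \emph{tower} is an increasing chain of Banach spaces $(X_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, in which $X_{\alpha+1}$ averages over $X_\alpha$ and $X_\beta$ is the closure of $\bigcup_{\alpha<\beta}X_\alpha$ for each limit ordinal $\beta$.

\begin{lemma}\label{tower}
In a tower, $X_\beta$ averages over $X_\alpha$ whenever $\alpha\le\beta$. If $\beta$ is a limit ordinal and all earlier spaces are smooth (respectively, strictly convex), then so is $X_\beta$.
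\end{lemma}

\begin{proof}
Fix $\alpha$. By induction on $\beta\ge\alpha$ we construct kernels of $X_\beta$ over $X_\alpha$, each extending the previous ones. We start with $m_x=\delta_x$ and use Lemma~\ref{basic}(iii) at successors. At a limit, the union of the previous kernels is a kernel on a dense subspace, and Lemma~\ref{basic}(ii) applies. The second statement now follows from Lemma~\ref{limit}.
\end{proof}

\subsection{Averaging over a line}

Every smooth space averages over each of its lines. We need a more precise statement.

\begin{lemma}\label{line}
Let $Y$ be a smooth Banach space and let $f\in S_Y$. For each $y\in Y$ there is a nondecreasing integrable function $\beta_y$ on $(0,1)$, unique up to a null set, such that
\begin{equation}\label{rep}
\norm{y+tf}=\int_0^1|\beta_y(s)+t|\,ds\qquad(t\in\R).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\beta_{y+tf}=\beta_y+t$, the functions $\beta_{cy}$ and $c\beta_y$ have the same distribution for $c\in\R$, and $\int\beta_y=f^*(y)$;
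\item[(ii)] if $y\ne0$, then $\beta_y\ne0$ almost everywhere;
\item[(iii)] $\int\varphi(\beta_{y+y'})\le\int\varphi(\beta_y+\beta_{y'})$ for all $y,y'\in Y$ and $\varphi\in\Conv(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(t)=\norm{y+tf}$ is convex and $g(t)-|t|$ is bounded. So $g''=2\nu$, in the sense of distributions, for a probability measure $\nu$. For $t>0$ we have $g(t)+g(-t)-2g(0)=2\int(t-|a|)_+\,d\nu(a)$, that is,
$$g(t)+g(-t)-2t=2\norm y-2\int\min\{|a|,t\}\,d\nu(a).$$
As $t\to\infty$, the left side tends to $\rho(f;y)=0$. Hence $\int|a|\,d\nu=\norm y$. The function $g(t)-\int|t-a|\,d\nu(a)$ is affine and bounded, and it vanishes at $0$. So it is zero. Let $\beta_y$ be the quantile function of the image of $\nu$ under $a\mapsto-a$. This gives \eqref{rep}. Conversely, \eqref{rep} determines the distribution of $\beta_y$ through $g''$.

The first two statements in (i) follow from uniqueness. For the third, $\int\beta_y=\lim_{t\to\infty}(g(t)-t)=f^*(y)$. The set $\{\beta_y=0\}$ has measure $\nu(\{0\})=\rho(y;f)/2$, which proves (ii).

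For (iii), fix $t\in\R$. We use the conventions $\beta(0-)=-\infty$ and $\beta(1+)=+\infty$. By monotonicity there is $s_0\in[0,1]$ with
$$\beta_y(s_0-)+\beta_{y'}(s_0-)\le-t\le\beta_y(s_0+)+\beta_{y'}(s_0+).$$
So we can write $t=t_1+t_2$ in such a way that both $\beta_y+t_1$ and $\beta_{y'}+t_2$ are $\le0$ on $(0,s_0)$ and $\ge0$ on $(s_0,1)$. Then
$$\int|\beta_{y+y'}+t|=\norm{y+y'+tf}\le\norm{y+t_1f}+\norm{y'+t_2f}=\int|\beta_y+\beta_{y'}+t|.$$
For affine $\varphi$, (iii) is an equality by (i). Every $\varphi\in\Conv(\R)$ is the sum of an affine function and $r\mapsto\int(|r-a|-|a|)\,d\kappa(a)$, where $\kappa=\varphi''/2$ is a finite positive measure. Now (iii) follows from Fubini's theorem.
\end{proof}

\section{The construction}

\subsection{The convolution amalgam}

Let $X,Y$ be smooth Banach spaces, and let $e\in S_X$ and $f\in S_Y$. Let $X\vee Y$ be the quotient of the vector space $X\oplus Y$ in which $e$ is identified with $f$. It contains $X$ and $Y$, and their intersection is the common line. Let $\alpha_x$ and $\beta_y$ be the functions given by Lemma~\ref{line} for $(X,e)$ and $(Y,f)$, respectively. For $x\in X$ and $y\in Y$ define
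\begin{equation}\label{conv}
\norm{x+y}=\int_0^1\!\!\int_0^1|\alpha_x(r)+\beta_y(s)|\,dr\,ds.
\end{equation}
By Lemma~\ref{line}(i), this depends only on the vector $x+y$ and is absolutely homogeneous. Integrating in one variable, we find
\begin{equation}\label{sides}
\norm{x+y}=\int_0^1\norm{x+\beta_y(s)e}_X\,ds=\int_0^1\norm{y+\alpha_x(r)f}_Y\,dr.
\end{equation}
The maps $x\mapsto\alpha_x$ and $y\mapsto\beta_y$ are not linear in general, so the triangle inequality needs a proof.

\begin{proposition}\label{amalgam}
Formula \eqref{conv} defines a complete smooth norm on $X\vee Y$ that extends the norms of $X$ and $Y$. The space $X\vee Y$ averages over $X$ and over $Y$. If $X$ and $Y$ are strictly convex, then so is $X\vee Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel.} For $v=x+y$ put $U_v(s)=x+\beta_y(s)e$. This $X$-valued function depends only on $v$. Let $m_v$ be its law. Condition (A1) is clear, and (A2) is \eqref{sides}. Let $v'=x'+y'$ and $\varphi\in\Conv(X)$. Apply Lemma~\ref{line}(iii) to the function $t\mapsto\varphi\bigl((x+x'+te)/2\bigr)$. We get
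\begin{equation}\label{mid}
\int\varphi\,dm_{(v+v')/2}\le\int_0^1\varphi\Bigl(\frac{U_v+U_{v'}}2\Bigr)\,ds\le\frac12\int\varphi\,dm_v+\frac12\int\varphi\,dm_{v'}.
\end{equation}
The same argument works for any convex combination of $v$ and $v'$. This proves (A3). Taking $\varphi=\norm\cdot_X$, we see that \eqref{conv} is a seminorm. It extends both norms, by \eqref{sides}.

\emph{Step 2: completeness.} Put $P_Xv=x+f^*(y)e$ and $P_Yv=y+e^*(x)f$. By \eqref{sides} and Jensen's inequality, $\norm{P_Xv}\le\norm v$ and $\norm{P_Yv}\le\norm v$. Each $v$ can be written uniquely as $x+b$ with $x\in X$ and $b\in\ker f^*$. Then $x=P_Xv$ and $b=P_Yv-e^*(x)f$, so
$$\max\{\norm x,\norm b/2\}\le\norm v\le\norm x+\norm b.$$
Thus we have a complete norm, and $\ker P_X\cap\ker P_Y=\{0\}$. By Step 1, $X\vee Y$ averages over $X$. By symmetry, it averages over $Y$.

\emph{Step 3: smoothness.} Let $v=x+y\ne0$. If $v\notin Y$, then $x\notin\R e$, so $U_v$ never vanishes. If $v\in Y$, then $U_v=\beta_ve$, which is nonzero almost everywhere by Lemma~\ref{line}(ii). In both cases $m_v(\{0\})=0$. By \eqref{rough}, the seminorm $\rho(v;\cdot)$ vanishes on $X$. By symmetry it vanishes on $Y$, and hence on $X+Y$.

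\emph{Step 4: strict convexity.} Assume that $X$ and $Y$ are strictly convex, and let $v,v'$ and $(v+v')/2$ be unit vectors. If $v,v'$ both lie in $X$, or both lie in $Y$, then $v=v'$. Otherwise one of them, say $v$, is not in $Y$. Equality holds throughout \eqref{mid} for $\varphi=\norm\cdot_X$, so
$$\norm{U_v+U_{v'}}=\norm{U_v}+\norm{U_{v'}}\qquad\text{almost everywhere.}$$
Since $U_v$ never vanishes, $U_{v'}(s)=c(s)U_v(s)$ with $c(s)\ge0$ for almost all $s$. Modulo $\R e$ both $U_v$ and $U_{v'}$ are constant, and $U_v$ is nonzero. Hence $c$ is constant. Integrating the norms gives $c=1$, and integrating the functions gives $P_Xv=P_Xv'$. One of $v,v'$ is not in $X$, so the symmetric argument gives $P_Yv=P_Yv'$. By Step 2, $v=v'$.
\end{proof}

\subsection{Trees of spaces}

A \emph{tree of spaces} consists of a tree $T$, a smooth Banach space $Y_p$ for each vertex $p$, and unit vectors $e_{pq}\in Y_p$, $e_{qp}\in Y_q$ for each edge $\{p,q\}$. For a subtree $S$, let $V_S$ be the quotient of the algebraic direct sum of the spaces $Y_p$, $p\in S$, in which $e_{pq}$ is identified with $e_{qp}$ for every edge of $S$.

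Suppose that $S$ is finite. Enumerate its vertices so that each one after the first is adjacent to an earlier one. That earlier vertex is unique. Attaching the spaces one at a time by Proposition~\ref{amalgam}, we obtain a complete smooth norm on $V_S$.

\begin{lemma}\label{order}
This norm does not depend on the enumeration.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The case $|S|\le2$ follows from the symmetry of \eqref{conv}. Let $|S|\ge3$, and consider two enumerations with last vertices $p$ and $q$. If $p=q$, the inductive hypothesis applies directly. Otherwise $p$ and $q$ are distinct leaves, both adjacent to the subtree $S_0=S\setminus\{p,q\}$. Let $a_p,a_q\in V_{S_0}$ be the unit vectors at which $Y_p$ and $Y_q$ are attached. By the inductive hypothesis we may assume that both enumerations begin with the same enumeration of $S_0$. Let $v\in V_{S_0}$, $y\in Y_p$ and $z\in Y_q$. Applying \eqref{sides} twice, we see that both norms of $v+y+z$ equal
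$$\int_0^1\!\!\int_0^1\norm{v+\beta_y(r)a_p+\beta_z(s)a_q}\,dr\,ds,$$
where $\beta_y$ is computed in $Y_p$ and $\beta_z$ in $Y_q$.
\end{proof}

If $S\subseteq S'$ are finite subtrees, then an enumeration of $S$ can be continued to one of $S'$. So $V_S$ is isometrically contained in $V_{S'}$. We therefore have a canonical norm on $V_T$. Let $\overline V_T$ be the completion.

\begin{lemma}\label{tree}
The space $\overline V_T$ is smooth and averages over every $Y_p$. It is strictly convex if all the spaces $Y_p$ are.
\end{lemma}

\begin{proof}
Fix $p$. Well-order the vertices so that the distance from $p$ is nondecreasing. The nonempty initial segments are then subtrees. Consider the closed spans of the corresponding spaces in $\overline V_T$. They form an increasing chain from $Y_p$ to $\overline V_T$, continuous at limit ordinals. We check by induction that this chain is a tower of smooth spaces.

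Let $W$ be a term of the chain and let $q$ be the next vertex, with $Y_q$ attached at $a\in S_W$. For $y\in Y_q$, the formula
$$\norm{w+y}=\int_0^1\norm{w+\beta_y(s)a}\,ds$$
holds whenever $w$ comes from a finite subtree of the initial segment, by Lemma~\ref{order}. By continuity it holds for all $w\in W$. So the next term is $W\vee Y_q$, and Proposition~\ref{amalgam} applies. At limit ordinals we use Lemma~\ref{tower}. The same induction preserves strict convexity. Finally, Lemma~\ref{tower} shows that $\overline V_T$ averages over $Y_p$.
\end{proof}

\subsection{Adding isometries}

Below, group actions are by surjective linear isometries.

\begin{lemma}\label{step}
Let a group $G$ act on a smooth Banach space $X$, and let $(x_i,y_i)_{i\in I}$ be pairs of unit vectors of $X$. Let $\Gamma$ be the free product of $G$ and the free group on generators $t_i$, $i\in I$. Then there are a smooth Banach space $X'$ averaging over $X$ and an action of $\Gamma$ on $X'$ that extends the action of $G$ on $X$ and satisfies $t_ix_i=y_i$ for all $i$.

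If $X$ is strictly convex, then so is $X'$. The density character of $X'$ is at most $\max\{\operatorname{dens}X,|G|,|I|,\aleph_0\}$.
\end{lemma}

\begin{proof}
Consider the graph $T$ with vertex set $\Gamma/G$ and edge set $\Gamma\times I$, where $(\gamma,i)$ joins $\gamma G$ to $\gamma t_iG$. By the normal form theorem for free products, $T$ is a tree; it is the Bass--Serre tree of $\Gamma$, see \cite{Serre}.

The space at the vertex $\gamma G$ consists of the symbols $\gamma\otimes u$ with $u\in X$, subject to $\gamma g\otimes u=\gamma\otimes gu$ for $g\in G$. It takes its linear structure and its norm from $X$. This is well defined because $G$ acts by linear isometries. To the edge $(\gamma,i)$ we assign the unit vectors $\gamma\otimes y_i$ and $\gamma t_i\otimes x_i$.

Left multiplication by an element of $\Gamma$ is an automorphism of $T$. It maps vertex spaces isometrically onto vertex spaces and respects the vectors assigned to edges. By Lemma~\ref{order}, it induces a surjective isometry of $X'=\overline V_T$. Identify $u\in X$ with $1\otimes u$. Then the action of $G$ on $X$ is the original one, and
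$$t_ix_i=t_i\otimes x_i=1\otimes y_i=y_i.$$
The remaining claims follow from Lemma~\ref{tree} and from counting the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X\ne\{0\}$. Put $X_0=X$, and let $G_0$ be the trivial group.

(a) Let $\kappa$ be the density character of $X$. Given $X_n$ and $G_n$, choose a dense set $D_n\subseteq S_{X_n}$ of cardinality at most $\kappa$. Apply Lemma~\ref{step} to all pairs in $D_n\times D_n$. This gives $X_{n+1}$ and $G_{n+1}\supseteq G_n$, with $\operatorname{dens}X_{n+1}\le\kappa$ and $|G_{n+1}|\le\kappa$.

Let $X_\omega$ be the completion of $\bigcup_nX_n$. The group $\bigcup_nG_n$ acts on $X_\omega$. Any two unit vectors of $X_\omega$ can be approximated by two points of the same set $D_n$, and these points lie in one orbit. So $X_\omega$ is almost transitive. The spaces $(X_n)_{n\le\omega}$ form a tower. By Lemma~\ref{tower}, $X_\omega$ is smooth, it is strictly convex if $X$ is, and it averages over $X$. By Lemma~\ref{basic}(i), $X$ is $1$-complemented in it.

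(b) Build a tower $(X_\alpha)_{\alpha\le\omega_1}$ in the same way, this time applying Lemma~\ref{step} to all pairs of unit vectors of $X_\alpha$. At limit ordinals take the union of the groups and the completion of the union of the spaces. Lemma~\ref{tower} preserves smoothness and strict convexity at these stages, and $X$ is $1$-complemented in $X_{\omega_1}$ as before. Every sequence in $\bigcup_{\alpha<\omega_1}X_\alpha$ lies in a single $X_\alpha$, so this union is complete. Any two of its unit vectors lie in some $X_\alpha$, and an element of $G_{\alpha+1}$ maps one to the other.
\end{proof}

\section{Properties}

\subsection{Universality}

We recall the standard fact that the norm of a separable Banach space $X$ can be approximated by smooth strictly convex norms. Let $(x_n)$ be dense in $S_X$, and let $(\ell_n)$ be a sequence in $S_{X^*}$ that separates points. For $\delta>0$, the formula $\bigl(\norm\ell^2+\delta\sum_n2^{-n}\ell(x_n)^2\bigr)^{1/2}$ defines a strictly convex dual norm on $X^*$. Its predual norm $\norm\cdot_1$ is smooth. Then $\bigl(\norm x_1^2+\delta\sum_n2^{-n}\ell_n(x)^2\bigr)^{1/2}$ is smooth and strictly convex, and it tends to $\norm x$ uniformly on $S_X$ as $\delta\to0$. Theorem~\ref{main} therefore gives the following.

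\begin{corollary}\label{iso}
For every $\eps>0$, every separable Banach space is $(1+\eps)$-isomorphic to a $1$-complemented subspace of a separable, smooth, strictly convex, almost transitive Banach space.
\end{corollary}

So these four properties together imply no nontrivial isomorphic property that passes to complemented subspaces. In particular they do not imply reflexivity, finite cotype or the approximation property.

\begin{proof}[Proof of Theorem~\ref{universal}]
By \cite{GK}, there is an operator $\Omega\colon\G\to\G$ of norm $\le1$ such that every operator $T$ of norm $\le1$ between separable Banach spaces satisfies $\Omega\circ i_0=j_0\circ T$ for some isometric embeddings $i_0,j_0$ into $\G$.

For $n\ge1$ put $c_n=(1+1/n)^{-1}$. Let $\G_n$ be $\G$ with a smooth strictly convex norm $|\cdot|_n$ satisfying $c_n\norm\cdot\le|\cdot|_n\le\norm\cdot$. Then $c_n\Omega$ has norm $\le1$ on $\G_n$. The $\ell_2$-sum $Z$ of the spaces $\G_n$ is separable, smooth and strictly convex. Let $\Sm\supseteq Z$ be given by Theorem~\ref{main}(a), and let $P$ be a projection of norm one from $\Sm$ onto $Z$. Put
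$$\Omega_\Sm=\Bigl(\bigoplus_nc_n\Omega\Bigr)\circ P.$$
Given $T$ and $\eps$, choose $n$ with $c_n^{-2}\le1+\eps$. Regard $i=i_0$ and $j=c_nj_0$ as maps into $\G_n\subseteq\Sm$. They are $\eps$-embeddings, and $\Omega_\Sm\circ i=j\circ T$.
\end{proof}

One cannot take $\eps=0$ here, since every subspace of $\Sm$ is smooth.

\subsection{Subspaces of $L_1$}

The construction also gives small non-reflexive examples.

\begin{theorem}
The space $L_1[0,1]$ has a non-reflexive closed subspace that is smooth, strictly convex and almost transitive.
\end{theorem}

\begin{proof}
Let $X\subseteq L_1(\mu)$ be a smooth subspace and let $e\in S_X$. For $x\in X$ we have $0=\rho(e;x)=2\int_{\{e=0\}}|x|\,d\mu$. So $x\mapsto x/e$ embeds $X$ isometrically into the $L_1$-space of the probability measure $|e|\,d\mu$, and it sends $e$ to $1$. By uniqueness in Lemma~\ref{line}, $x/e$ and $\alpha_x$ have the same distribution. If $Y$ is another smooth subspace of an $L_1$-space, then \eqref{conv} identifies $X\vee Y$ with a subspace of the $L_1$-space of a product measure.

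A Banach space finitely representable in $L_1$ embeds isometrically into an $L_1$-space \cite{BDK}. So embeddability into $L_1$-spaces survives the limit steps as well. Thus the space built in Theorem~\ref{main}(a) embeds into an $L_1$-space whenever $X$ does, and into $L_1[0,1]$ if $X$ is also separable.

It remains to choose $X$. Take $\ell_1$ with the equivalent norm
$$|x|=\sum_{n\ge1}\bigl(x_n^2+4^{-n}\norm x_2^2\bigr)^{1/2}.$$
Each summand is a Euclidean norm on $\ell_1$, so the sum is strictly convex, and it is smooth by dominated convergence. This space is a subspace of an $\ell_1$-sum of separable Hilbert spaces, hence of $L_1[0,1]$.
\end{proof}

\subsection{Limits of the result}

Smoothness in Theorem~\ref{main} cannot be strengthened in either of the two usual ways. By \cite{BR01}, an almost transitive space that is not superreflexive has no point of Fr\'echet differentiability. It cannot be uniformly G\^ateaux smooth either. Indeed, for fixed $t>0$ the function
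$$h\mapsto\sup_{x\in S_X}\bigl(\norm{x+th}+\norm{x-th}-2\bigr)$$
is continuous and invariant under isometries, hence constant on $S_X$. So uniform G\^ateaux smoothness implies uniform smoothness, and therefore superreflexivity.

Part (b) also cannot be deduced from part (a) by the usual passage to an ultrapower. An ultrapower along a countably incomplete ultrafilter is smooth only when the original space is uniformly smooth.

\begin{thebibliography}{99}

\bibitem{BR01} J. Becerra Guerrero, A. Rodr\'\i guez Palacios, {\it Characterizations of almost transitive superreflexive Banach spaces}, Comment. Math. Univ. Carolin. {\bf42} (2001) 629--636.

\bibitem{BRsurvey} J. Becerra Guerrero, A. Rodr\'\i guez Palacios, {\it Transitivity of the norm on Banach spaces}, Extracta Math. {\bf17} (2002) 1--58.

\bibitem{BDK} J. Bretagnolle, D. Dacunha-Castelle, J.-L. Krivine, {\it Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B {\bf2} (1966) 231--259.

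\bibitem{CFR} F. Cabello S\'anchez, V. Ferenczi, B. Randrianantoanina, {\it On Mazur rotations problem and its multidimensional versions}, S\~ao Paulo J. Math. Sci. {\bf16} (2022) 406--458.

\bibitem{FR} V. Ferenczi, C. Rosendal, {\it Non-unitarisable representations and maximal symmetry}, J. Inst. Math. Jussieu {\bf16} (2017) 421--445.

\bibitem{GK} J. Garbuli\'nska-W\c egrzyn, W. Kubi\'s, {\it A universal operator on the Gurari\u\i\ space}, J. Operator Theory {\bf73} (2015) 143--158.

\bibitem{KM} G. Koshevoy, K. Mosler, {\it Lift zonoids, random convex hulls and the variability of random vectors}, Bernoulli {\bf4} (1998) 377--399.

\bibitem{Lin} J. Lindenstrauss, {\it On the extension of operators with a finite-dimensional range}, Illinois J. Math. {\bf8} (1964) 488--499.

\bibitem{Lusky76} W. Lusky, {\it The Gurarij spaces are unique}, Arch. Math. (Basel) {\bf27} (1976) 627--635.

\bibitem{Lusky79} W. Lusky, {\it A note on rotations in separable Banach spaces}, Studia Math. {\bf65} (1979) 239--242.

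\bibitem{MN} I. Meilijson, A. N\'adas, {\it Convex majorization with an application to the length of critical paths}, J. Appl. Probab. {\bf16} (1979) 671--677.

\bibitem{Serre} J.-P. Serre, {\it Trees}, Springer, Berlin, 1980.

\bibitem{Wu} J. Wu, {\it Finite-codimensional geometry and nonlinear rigidity in Banach spaces}, arXiv:2612.43981.

\end{thebibliography}
\end{document}
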